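\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}

\begin{document}

\title[Failure of inverse absolute continuity on hypersurfaces]{A short proof of the failure of inverse absolute continuity of quasiconformal mappings on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ntalampekos and Romney that a quasiconformal mapping of $\R^3$ can send a full-measure subset of a plane to a set of area zero, together with its locally Lipschitz version. The proof iterates one elementary deformation of a double cone. It applies without change to hyperplanes in $\R^{n+1}$ for every $n\geq 2$.
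\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper concerns the \emph{inverse absolute continuity problem} for quasiconformal mappings on hypersurfaces: can a quasiconformal mapping of $\R^{n+1}$, $n\geq2$, take a subset of a smooth hypersurface with positive Hausdorff $n$-measure to a set of Hausdorff $n$-measure zero? Ntalampekos and Romney \cite{NR} proved that it can when $n=2$, and they expected the same in higher dimensions. We give a simpler construction, in which the dimension plays no role.

The problem is attributed to Gehring; see \cite[Section 10]{BM} and \cite[Section 1]{ABH}. Its background is the example of Beurling and Ahlfors \cite{BA} of a planar quasiconformal mapping that is singular on a line. The analogous problem for quasisymmetric mappings onto abstract metric spaces was solved by Romney \cite{Rom}. A fuller history is given in \cite{NR}.

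We use the analytic definition. A homeomorphism $f$ of $\R^{n+1}$ is \emph{$K$-quasiconformal} if it belongs to $W^{1,n+1}_{\mathrm{loc}}$ and
\begin{equation}\label{equ:qc}
\|Df\|^{n+1}\leq K\det Df \quad\text{almost everywhere},
\end{equation}
where $\|\cdot\|$ is the operator norm. It is \emph{quasiconformal} if this is so for some $K$. We write $H=\R^n\times\{0\}$, and $\Hn$ for Hausdorff $n$-measure. For $n=2$, the next two statements are Theorems 1.1 and 1.2 of \cite{NR}.

\begin{thm}\label{thm:main1}
For every $n\geq2$ and every Borel set $A\subset H$, there are a quasiconformal mapping $f\colon\R^{n+1}\to\R^{n+1}$ and a Borel set $A'\subset H$ with $\Hn(A\setminus A')=0$ and $\Hn(f(A'))=0$.
\end{thm}

\begin{thm}\label{thm:main2}
For every $n\geq2$, every Borel set $A\subset H$ and every $\kappa>0$, there are a locally Lipschitz quasiconformal mapping $f\colon\R^{n+1}\to\R^{n+1}$ and a Borel set $A''\subset H$ with $\Hn(A\setminus A'')<\kappa$ and $\Hn(f(A''))=0$. In particular, $f(H)$ has locally finite Hausdorff $n$-measure.
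\end{thm}

In both theorems the constant $K$ depends only on $n$, and $f$ may be taken to be the identity outside any prescribed open set containing $A$. The proof does not decide whether $K$ can be close to $1$, which is Question 1 of \cite{NR}.

Quasiconformal mappings of $\R^{n+1}$ are quasisymmetric \cite[Theorem 11.14]{Hei}. Restricting $f$ to $H$ therefore extends to all dimensions the answer given in \cite{NR} to a question of V\"ais\"al\"a \cite[Question 5.10]{Vai81}.

\begin{cor}
For each $n\geq2$, some locally Lipschitz quasisymmetric embedding of $\R^n$ in $\R^{n+1}$ takes a set of positive measure to an $\Hn$-null set.
\end{cor}

Let us indicate where the ingredients come from. The general plan is that of \cite{NR}, which contains the only earlier proof known to us. One contracts most of $H$, folds $H$ in the extra dimension so that distortion does not accumulate, and repeats this on nested Vitali covers. Ntalampekos and Romney in turn credit a construction of Bishop \cite{Bis}. The use of the law of large numbers, and of a stopping rule to obtain a Lipschitz mapping, is taken from \cite{Rom} and \cite{NR}. Folding in one direction at a time goes back to Nash \cite{Nas} and Kuiper \cite{Kui}.

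Our basic deformation is the standard building block of convex integration, in essentially the form given by M\"uller and \v{S}ver\'ak \cite[Lemma 3.1]{MS}. Faraco, Mora-Corral and Oliva \cite{FMO} used that method, splitting matrices one column at a time, to construct Sobolev homeomorphisms with vanishing Jacobian of the kind found by Hencl \cite{Hen}. What we add is the observation that one column can be changed at no cost when measure is taken on a hyperplane, and the choice of matrices in Lemma \ref{lemma:matrices}. No result from any of these papers is assumed.

\subsection{Overview of the construction}

Most of the work in \cite{NR} goes into building an almost conformal folded disk and extending it to a homeomorphism of a cylinder with uniform bounds. This takes an explicit parametrization, a tubular neighborhood, and two interpolations, each of which must be shown to be an embedding. We avoid the extension problem by prescribing derivatives instead of surfaces. Every mapping that we compose is given on all of space by a formula $z\mapsto z+\Phi(z)v$, and it is a homeomorphism because it is increasing on the lines parallel to $v$.

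Suppose that a matrix is a weighted average of two matrices that differ only in column $j$. In Section \ref{sec:cones} we replace a derivative close to the average by derivatives close to the two matrices, one on each half of a flat double cone whose axis is the $j$th coordinate direction. If $j\leq n$, the two halves share $H$ according to the weights. If $j=n+1$, the cones can be placed so that $H$ meets only one half. Thus the last column can be reset near almost every point of $H$.

In Section \ref{sec:scheme} we apply this to matrices with orthogonal columns, treating the first $n$ columns in cyclic order. The current column is viewed as the base of an isosceles triangle and is replaced by the two equal sides. One side is traversed slowly, for most of the time, and the other quickly. We then reset the last column to restore orthogonality. The triangles are chosen so that the lengths of the first $n$ columns are exactly the latest $n$ values of a multiplicative random walk. These values are comparable, which bounds the dilatation. The walk tends to zero almost surely, and in Section \ref{sec:singular} this gives both theorems.

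From quasiconformal theory we need only that a composition of quasiconformal mappings is quasiconformal, and the following form of the compactness theorem.

\begin{thm}[{\cite[Sections 19--21 and 37]{Vai71}}]\label{thm:compactness}
If $f_k$ are $K$-quasiconformal mappings of $\R^{n+1}$ that equal the identity outside a fixed bounded set, then a subsequence converges uniformly to a $K$-quasiconformal mapping of $\R^{n+1}$.
\end{thm}

For a Borel set $E\subset\R^{n+1}$, put
\[
m(E)=\Hn(E\cap H).
\]
The abbreviation a.e.\ always refers to Lebesgue measure in $\R^{n+1}$. Recall that two Lipschitz mappings have the same derivative a.e.\ on the set where they agree. All matrices have size $(n+1)\times(n+1)$, and $e_1,\dots,e_{n+1}$ is the standard basis. We write $v\otimes\xi$ for the matrix of $z\mapsto\langle\xi,z\rangle v$, so that $\det(I+v\otimes\xi)=1+\langle v,\xi\rangle$. The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $n$.

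\section{Bi-Lipschitz mappings of double cones}\label{sec:cones}

A \emph{splitting in column $j$} is an identity $S=q_0S_0+q_1S_1$, where $q_0,q_1>0$, $q_0+q_1=1$, and $S_0,S_1$ are matrices with positive determinant that agree outside column $j$. Then $\det S>0$ as well. We say that a Lipschitz mapping $f$ is \emph{modeled on $S$} in an open set $U$ if
\[
\esssup_{z\in U}\|Df(z)S^{-1}-I\|<1/2.
\]
The inequality is strict, so it always leaves room for one more small error.

\begin{prop}\label{prop:basic}
Let $S=q_0S_0+q_1S_1$ be a splitting in column $j$, and let $f$ be a bi-Lipschitz homeomorphism of $\R^{n+1}$ that is modeled on $S$ in a bounded open set $U$. Then there are a bi-Lipschitz homeomorphism $h$ of $\R^{n+1}$ and disjoint open sets $U_0,U_1\subset U$ such that
\begin{enumerate}[\upshape(a)]
\item $h=f$ outside $U$, and $Dh=Df$ a.e.\ outside $U_0\cup U_1$,
\item $h$ is modeled on $S_i$ in $U_i$ for $i=0,1$,
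\item if $j\leq n$, then $m(U_i)=q_i\,m(U)$ for $i=0,1$, and
\item if $j=n+1$, then $m(U_0)=m(U)$.
\end{enumerate}
\end{prop}

The proof uses an elementary covering lemma of Vitali type. By a \emph{copy} of a set $V$ we mean a set $x+rV$ with $x\in H$ and $r>0$.

\begin{lemm}\label{lemma:cover}
Let $V\subset\R^{n+1}$ be a bounded open convex set that meets $H$. Every bounded open set $U\subset\R^{n+1}$ contains a countable family of disjoint copies of $V$ whose union has $m$-measure $m(U)$.
\end{lemm}

\begin{proof}
A fine grid in $H$ yields finitely many disjoint open coordinate cubes $Q\subset U$, centered on $H$, of total $m$-measure at least $m(U)/2$. By scaling, each $Q$ contains a copy of $V$ of $m$-measure $\gamma m(Q)$, where $\gamma>0$ depends only on $V$. Remove the closures of these copies from $U$. Their boundaries are $m$-null, because $\partial V\cap H$ is the boundary in $H$ of the convex set $V\cap H$. What is left is open and has $m$-measure at most $(1-\gamma/2)m(U)$. Repeat with this set, and continue indefinitely.
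\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
The matrix $q_0(S_0-S)=-q_1(S_1-S)$ vanishes outside column $j$, so it equals $(Sv)\otimes e_j$ for some vector $v$. Thus
\begin{equation}\label{equ:v}
S^{-1}S_0=I+v\otimes e_j/q_0,\qquad S^{-1}S_1=I-v\otimes e_j/q_1.
\end{equation}
For a small $\delta>0$, let
\[
\varphi(z)=\max\bigl\{0,\ 1+\min\{z_j/q_0,\,-z_j/q_1\}-\delta|z-z_je_j|\bigr\}.
\]
The set $V=\{\varphi>0\}$ is a convex double cone. Its halves $V_0=V\cap\{z_j<0\}$ and $V_1=V\cap\{z_j>0\}$ have vertices $-q_0e_j$ and $q_1e_j$, and a common base of radius $1/\delta$. If $j\leq n$, then $V_0\cap H$ and $V_1\cap H$ are cones in $H$ of heights $q_0$ and $q_1$ over a common base, so $m(V_i)=q_im(V)$. If $j=n+1$, we translate $\varphi$, $V$, $V_0$ and $V_1$ by $q_0e_{n+1}/2$ and keep the same names. Then $0\in V\cap H\subset V_0$, so $m(V_0)=m(V)$.

Fill $U$ with copies $x+rV$ as in Lemma \ref{lemma:cover}, and let $U_i$ be the union of the corresponding sets $x+rV_i$. This gives (c) and (d). Let $\Phi(z)=r\varphi((z-x)/r)$ on each copy $x+rV$, and let $\Phi=0$ elsewhere. As a supremum of functions with a common Lipschitz constant, $\Phi$ is Lipschitz. Define
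\[
g(z)=z+\Phi(z)v,\qquad h=f\circ g.
\]
The gradient of $\Phi$ is within $\delta$ of $e_j/q_0$ a.e.\ in $U_0$, and within $\delta$ of $-e_j/q_1$ a.e.\ in $U_1$. By \eqref{equ:v},
\begin{equation}\label{equ:Dg}
\|Dg-S^{-1}S_i\|\leq\delta|v|\quad\text{a.e.\ in }U_i.
\end{equation}
Moreover, $\Phi$ vanishes everywhere outside $U$ and a.e.\ outside $U_0\cup U_1$. This gives (a), and shows that $Dg=I$ a.e.\ outside $U_0\cup U_1$.

Next we check that $g$, and hence $h$, is a bi-Lipschitz homeomorphism. We may assume $v\neq0$. Since $\det(S^{-1}S_i)>0$, for small $\delta$ there is $c>0$ with $1+\langle v,\nabla\Phi\rangle=\det Dg\geq c$ a.e. In the coordinates $z=y+tv$, where $y\perp v$, the mapping $g$ is $(y,t)\mapsto(y,\sigma(y,t))$ with $\sigma(y,t)=t+\Phi(y+tv)$. Here $\sigma$ is Lipschitz and $\partial_t\sigma\geq c$ a.e. By Fubini's theorem and continuity, $\sigma(y,t')-\sigma(y,t)\geq c(t'-t)$ for all $y$ and all $t<t'$. So $g$ is a bijection. Its inverse is Lipschitz because
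\[
c|t-t'|\leq|\sigma(y,t)-\sigma(y',t')|+\Lip(\sigma)|y-y'|.
\]

Finally, $g(U)=U$, since $g$ is a bijection fixing every point outside $U$. As $g^{-1}$ preserves null sets, the chain rule gives, for a.e.\ $z\in U_i$,
\[
Dh(z)S_i^{-1}=\bigl(Df(g(z))S^{-1}\bigr)\bigl(S\,Dg(z)\,S_i^{-1}\bigr).
\]
The first factor is a.e.\ within $\varepsilon$ of $I$, for some $\varepsilon<1/2$ independent of $\delta$. By \eqref{equ:Dg}, the second is a.e.\ within $\delta|v|\,\|S\|\,\|S_i^{-1}\|$ of $I$. Hence (b) holds when $\delta$ is small enough.
\end{proof}

\section{Matrices and composition scheme}\label{sec:scheme}

Let $b=(2/3)^{1/n}$. For $p_1\in(0,1/4]$, put $p_0=1-p_1$ and $L=p_0b/p_1$. Then
\begin{equation}\label{equ:parameters}
b<1<L,\qquad p_0b=p_1L,\qquad 2p_0b^n\geq1.
\end{equation}
The geometric mean $\mu=b^{p_0}L^{p_1}=b(p_0/p_1)^{p_1}$ tends to $b$ as $p_1\to0$. We fix $p_1$, depending only on $n$, so that $\mu<1$.

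A \emph{word} is a finite sequence of zeros and ones, and $wi$ is the word $w$ followed by the digit $i$. If $w$ has $\alpha$ zeros and $\beta$ ones, put
\[
p_w=p_0^\alpha p_1^\beta,\qquad \lambda_w=b^\alpha L^\beta.
\]

\subsection{Definition of the matrices}

\begin{lemm}\label{lemma:matrices}
There are a number $\tau\in(0,1)$ and matrices $T_w$, $S_{wi}$, $R_{wi}$, with $T_\emptyset=I$, such that for every word $w$ and $i=0,1$,
\begin{enumerate}[\upshape(i)]
\item $T_w=p_0S_{w0}+p_1S_{w1}$ is a splitting in a column $j\leq n$,
\item $S_{wi}=\tau T_{wi}+(1-\tau)R_{wi}$ is a splitting in column $n+1$, and
\item each of $T_w$, $S_{wi}$, $T_{wi}$, $R_{wi}$ has norm $\lesssim\lambda_w$ and determinant $\gtrsim\lambda_w^{n+1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Given $w=w_1\dots w_k$, write $y_l=\lambda_{w_1\dots w_l}$ for $1\leq l\leq k$, and $y_l=1$ for $l\leq0$. We define the matrices by induction on $k$, maintaining the following property, which holds for $T_\emptyset=I$:
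\begin{itemize}
\item[$(*)$] $T_w$ has positive determinant and pairwise orthogonal columns. Its last column has length $\lambda_w$. For $k-n<l\leq k$, the column with index $j\in\{1,\dots,n\}$, $j\equiv l\pmod n$, has length $y_l$.
\end{itemize}

Suppose that $T_w$ satisfies $(*)$. Take $j\in\{1,\dots,n\}$ with $j\equiv k+1\pmod n$, and let $a=T_we_j$ and $\nu=T_we_{n+1}$. By \eqref{equ:parameters},
\[
|a|=y_{k+1-n}\leq b^{1-n}\lambda_w\leq 2p_0b\lambda_w.
\]
Since $a\perp\nu$, there is $s\geq0$ such that both vectors $a/2\pm s\nu$ have length $p_0b\lambda_w=p_1L\lambda_w$. Obtain $S_{w0}$ and $S_{w1}$ from $T_w$ by replacing the column $a$ with
\[
\frac{a/2+s\nu}{p_0}\qquad\text{and}\qquad\frac{a/2-s\nu}{p_1},
\]
respectively. Then $\det S_{wi}=\det T_w/(2p_i)>0$, and (i) holds. The new column of $S_{wi}$ has length $\lambda_{wi}$. It lies in the span of $a$ and $\nu$, so the first $n$ columns of $S_{wi}$ are still pairwise orthogonal. Obtain $T_{wi}$ from $S_{wi}$ by replacing the last column with the vector of length $\lambda_{wi}$ that is orthogonal to the first $n$ columns and makes the determinant positive. Then $T_{wi}$ satisfies $(*)$, which completes the induction.

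All columns of $T_w$, $S_{wi}$ and $T_{wi}$ have length $\simeq\lambda_w$. By orthogonality and the formula for $\det S_{wi}$, all three determinants are $\simeq\lambda_w^{n+1}$. So there is $\tau\in(0,1/2]$, depending only on $n$, with $\tau\det T_{wi}\leq\frac12\det S_{wi}$ for all $w$ and $i$. Put $R_{wi}=(S_{wi}-\tau T_{wi})/(1-\tau)$. The matrices $R_{wi}$, $S_{wi}$, $T_{wi}$ agree outside the last column, so
\[
\det R_{wi}=\frac{\det S_{wi}-\tau\det T_{wi}}{1-\tau}\geq\frac12\det S_{wi}.
\]
Also $\|R_{wi}\|\leq2\|S_{wi}\|+\|T_{wi}\|$. This proves (ii) and (iii).
\end{proof}

\subsection{Definition of the mapping}\label{sec:mapping}

Fix a bounded open set $\Omega\subset\R^{n+1}$ and a stopping level $M\in[1,\infty]$. We will take $M=\infty$ for Theorem \ref{thm:main1} and $M<\infty$ for Theorem \ref{thm:main2}. Let $W_k$ be the set of words $w$ of length $k$ such that $\lambda_u\leq M$ for every initial segment $u$ of $w$, including $w$ itself.

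For each $k\geq0$ we construct a bi-Lipschitz homeomorphism $f_k$ of $\R^{n+1}$ and pairwise disjoint sets $G_w\subset\Omega$, $w\in W_k$, each a union of disjoint open balls centered on $H$, such that
\begin{equation}\label{equ:scheme}
f_k\text{ is modeled on }T_w\text{ in }G_w,\qquad m(G_w)=p_w\,m(\Omega).
\end{equation}
Let $f_0$ be the identity, and obtain $G_\emptyset$ by filling $\Omega$ with copies of the unit ball as in Lemma \ref{lemma:cover}.

Given $f_k$, treat the finitely many words $w\in W_k$ one after another. Apply Proposition \ref{prop:basic} in $G_w$ with the splitting (i) of Lemma \ref{lemma:matrices}. Then apply it again in each of the two resulting sets $U_i$, with the splitting (ii). The mapping is now modeled on $T_{wi}$ in an open subset of $U_i$ of $m$-measure $p_im(G_w)$. If $wi\in W_{k+1}$, obtain $G_{wi}$ by filling this subset with balls. Each application changes the mapping only in the set where it is made, so applications in disjoint sets do not interfere. When all words have been treated, we have a mapping $f_{k+1}$ satisfying \eqref{equ:scheme} at level $k+1$.

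\begin{lemm}\label{lemma:bounds}
There are $K$ and $C$, depending only on $n$, such that every $f_k$ is $K$-quasiconformal and, if $M<\infty$, is $CM$-Lipschitz.
\end{lemm}

\begin{proof}
The mapping $f_k$ arises from the identity by finitely many applications of Proposition \ref{prop:basic}. By parts (a) and (b), at a.e.\ point we have $Df_k=PS$, where $\|P-I\|<1/2$ and $S$ is one of the matrices in Lemma \ref{lemma:matrices}(iii) for a word $w$ with $\lambda_w\leq M$. Since $\|P\|\leq3/2$ and $\det P\geq2^{-n-1}$, at such a point $\|Df_k\|\lesssim\lambda_w\leq M$ and $\det Df_k\gtrsim\lambda_w^{n+1}$.
\end{proof}

Every $f_k$ is the identity outside $\Omega$. By Theorem \ref{thm:compactness}, a subsequence converges uniformly to a $K$-quasiconformal mapping $F$. This mapping is the identity outside $\Omega$, and it is Lipschitz if $M<\infty$.

\section{Failure of inverse absolute continuity}\label{sec:singular}

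Let $X_1,X_2,\dots$ be independent random variables, each equal to $b$ with probability $p_0$ and to $L$ with probability $p_1$, and let $Y_k=X_1\cdots X_k$. A word $w$ of length $k$ corresponds to an outcome of $(X_1,\dots,X_k)$ that has probability $p_w$ and gives $Y_k=\lambda_w$. By the strong law of large numbers, $Y_k^{1/k}\to\mu<1$ almost surely. In particular, $\sup_kY_k$ is almost surely finite, so
\[
\varepsilon_M=\mathbb P\bigl(\sup\nolimits_kY_k>M\bigr)
\]
tends to $0$ as $M\to\infty$. Of course $\varepsilon_\infty=0$.

\begin{prop}\label{prop:singular}
Let $\Omega$, $M$ and $F$ be as in Section \ref{sec:mapping}. There is a Borel set $E\subset\Omega\cap H$ with $\Hn(F(E))=0$ and $m(\Omega\setminus E)\leq\varepsilon_M\,m(\Omega)$.
\end{prop}

\begin{proof}
Fix $\theta\in(\mu,1)$ and define
\[
E_k=H\cap\bigcup\{G_w: w\in W_k,\ \lambda_w\leq\theta^k\},\qquad E=\bigcap_{l\geq1}\bigcup_{k\geq l}E_k.
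\]
By \eqref{equ:scheme}, $m(\Omega\setminus E_k)\leq(\varepsilon_M+\mathbb P(Y_k>\theta^k))\,m(\Omega)$. Since $\mathbb P(Y_k>\theta^k)\to0$, Fatou's lemma gives $m(\Omega\setminus E)\leq\varepsilon_M\,m(\Omega)$.

Let $B$ be one of the balls forming $G_w$, where $w\in W_k$. All changes made to $f_k$ at later stages take place in $\bigcup_{u\in W_k}G_u$. This is a disjoint union of open balls, one of which is $B$, so it misses $\partial B$. Hence $F=f_k$ on $\partial B$. Since $F$ is a homeomorphism of $\R^{n+1}$ and $\|Df_k\|\leq\frac32\|T_w\|\lesssim\lambda_w$ a.e.\ in $B$, we get
\[
\diam F(B)=\diam F(\partial B)=\diam f_k(\partial B)\lesssim\lambda_w\diam B.
\]
The balls are centered on $H$, so $(\diam B)^n\simeq m(B)$. Summing over the disjoint balls that occur in the definition of $E_k$, we find that the Hausdorff content satisfies $\Hn_\infty(F(E_k))\lesssim\theta^{nk}m(\Omega)$. Therefore $\Hn_\infty(F(E))\lesssim m(\Omega)\sum_{k\geq l}\theta^{nk}$ for every $l$. Thus $F(E)$ has content zero, and so $\Hn(F(E))=0$.
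\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $O\subset\R^{n+1}$ be any open set containing $A$. Let $Q_1,Q_2,\dots$ be the open unit coordinate cubes centered at the points of $\mathbb Z^n\times\{0\}$. The sets $\Omega_l=O\cap Q_l$ are disjoint and cover $A$ up to an $\Hn$-null set. Let $F^l$ and $E^l$ be the mapping and the set of Proposition \ref{prop:singular} for $\Omega=\Omega_l$ and $M=\infty$. Define $f=F^l$ on $Q_l$, and let $f$ be the identity elsewhere.

Each $F^l$ maps $Q_l$ onto itself and fixes all other points. So $f$ is a bijection, and on any bounded set it agrees with the quasiconformal mapping $F^1\circ\dots\circ F^N$ once $N$ is large. Hence $f$ is a homeomorphism in $W^{1,n+1}_{\mathrm{loc}}$. Inequality \eqref{equ:qc} holds with the same $K$ in every cube and in $\{|z_{n+1}|>1/2\}$, so $f$ is $K$-quasiconformal. It is the identity outside $O$. The set $A'=\bigcup_lE^l$ satisfies $\Hn(f(A'))=0$, and $\Hn(A\setminus A')=0$ because $\varepsilon_\infty=0$.
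\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

Define $f$ in the same way, but in $\Omega_l$ use a finite stopping level $M_l$ so large that $\varepsilon_{M_l}m(\Omega_l)<2^{-l}\kappa$. As before, $f$ is $K$-quasiconformal. The set $A''=\bigcup_lE^l$ satisfies $\Hn(f(A''))=0$ and
\[
\Hn(A\setminus A'')\leq\sum_{l\geq1}m(\Omega_l\setminus E^l)<\kappa.
\]
Every $F^l$ is now Lipschitz, so $f$ is Lipschitz on every bounded set. Finally, for a compact set $Z\subset\R^{n+1}$, the set $f(H)\cap Z$ is a Lipschitz image of the compact set $H\cap f^{-1}(Z)$. It therefore has finite Hausdorff $n$-measure. \qed

\end{document}
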